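\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{euscript}
\usepackage[bookmarks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\g{\gamma}
\def\M{\mathscr{M}}
\def\PP{\mathscr{P}}
\def\E{\mathbf{E}}
\def\D{\mathbf{D}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\aa{\mathfrak{a}}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Tdecision}{Theorem~\ref{thm:decision}}
\newtheorem*{Tcriterion}{Theorem~\ref{thm:criterion}}
\newtheorem*{Tfiniteclass}{Theorem~\ref{thm:finiteclass}}
\newtheorem*{Ttwogen}{Theorem~\ref{thm:twogen}}
\newtheorem*{Texample}{Theorem~\ref{thm:example}}
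\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Completions of metabelian groups]{The isomorphism problem for pro-nilpotent completions of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumslag, Mikhailov and Orr proposed classifying finitely generated, residually nilpotent metabelian groups up to para-equivalence, that is, up to homomorphisms which induce isomorphisms on all lower central quotients. We prove that this relation is decidable. More generally, we give an algorithm which decides whether two finitely generated metabelian groups have isomorphic pro-nilpotent completions. Nothing is assumed about rank, torsion or finite presentability. As a consequence, the Isomorphism Problem is solvable for every group whose para-equivalence class is finite, which answers a question of those authors. The method also solves the Isomorphism Problem for two-generator metabelian groups with abelianization $\Z^2$. The proofs rest on a perturbation theorem for matrices over complete local rings, the geometry of subvarieties of tori, and the algorithms of Grunewald and Segal.
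\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary remarks}
Let $\M$ be the class of finitely generated, residually nilpotent metabelian groups. A group $H$ is \emph{para-$G$} if some homomorphism $G\to H$ induces an isomorphism $G/\g_k(G)\to H/\g_k(H)$ for every $k$. Building on Levine's algebraic closure of groups \cite{Levine}, Baumslag, Mikhailov and Orr \cite{BMO1,BMO} showed that this is an equivalence relation on $\M$, and called it \emph{para-equivalence}. Para-equivalent $\M$-groups embed in one another, and if one is finitely presented then so is the other.

Their aim was to use this coarse classification as a first step towards the Isomorphism Problem. For that one has to be able to tell whether two given groups lie in the same class. The purpose of this paper is to show that one always can.

\subsection{Algorithmic problems about finitely generated metabelian groups}
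Every finitely generated metabelian group has a finite presentation in the variety of metabelian groups, and our algorithms take such presentations as input. The word problem is solvable by work of Hall, the conjugacy problem by work of Noskov, and many further algorithms are given by Baumslag, Cannonito and Robinson \cite{BCR}.

Algorithms which compare two groups are scarcer. Groves and Miller \cite{GM} recognize free metabelian groups. The paper \cite{BMO} treats the groups $C_p\wr\Z$ and $\Z\wr\Z$ and the residually nilpotent groups $BS(1,n)$. For virtually polycyclic groups, Segal solved the Isomorphism Problem \cite{Segal90}, and recently also the isomorphism problem for profinite completions \cite{Segal26}. Groups with the same lower central quotients have been studied further by Bridson and Reid \cite{BR} and by O'Sullivan \cite{OS}. We know of no earlier algorithm for para-equivalence in $\M$.

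\subsection{The difficulty, and the method}
One can search for a para-equivalence, and one can search for a lower central quotient which distinguishes $G$ from $H$. Both searches may run forever, as Theorem~\ref{thm:example} shows. The source of the trouble is the infinite group $\Aut(Q)$, where $Q$ is the common abelianization. Once the two abelianizations have been identified, para-equivalence is a question of linear algebra over $\Z Q$. But changing the identification substitutes monomials for the variables, and this action of $\Aut(Q)$ is not algebraic.

We proceed in two steps. First we attach to $G$ finitely many prime ideals of $\Z Q$. We prove that a finitely generated group of substitutions which preserves the structure of $G$ at the generic points of these primes moves $G$ through only finitely many para-equivalence classes. Then we solve the problem at the generic points. There the substitutions are governed by an algebraic group and a homomorphism to an abelian group, and the algorithms of Grunewald and Segal \cite{GS} apply.

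Several ideas are borrowed. Homomorphisms are lifted by the Artin--Rees lemma as in Guralnick \cite{Guralnick}. The last part of the proof of Theorem~\ref{thm:perturb} is the usual approximation argument for exact complexes; see Eisenbud \cite{Eisenbud}. The principle that a subvariety of a torus has few monomial symmetries, once its translations are factored out, is due to Bergman \cite{Bergman} and Roseblade \cite{Roseblade}. We need an effective form of it which takes modules into account.

\section{Our main results}

\subsection{Para-equivalence and pro-nilpotent completions}
Write $\widehat G$ for the pro-nilpotent completion of $G$. Our main result is the following.

\begin{Tdecision}[The Decision Theorem]
There is an algorithm which, given finitely generated metabelian groups $G$ and $H$, decides whether $\widehat G\cong\widehat H$, or equivalently whether $H$ is para-$G$. In particular, para-equivalence of $\M$-groups is decidable.

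Moreover, the image of $\Aut(\widehat G)$ in $\Aut(G_{\ab})$ is finitely generated, and generators for it can be computed.
\end{Tdecision}

The equivalence of the two questions is part of the next theorem. It also recovers the symmetry of the para relation, proved in \cite{BMO}.

\begin{Tcriterion}
Let $G$ and $H$ be finitely generated metabelian groups and let $\alpha:G_{\ab}\to H_{\ab}$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is induced by a homomorphism $G\to H$ which induces isomorphisms on all lower central quotients.
\item $\alpha$ is induced by an isomorphism $\widehat G\to\widehat H$.
\item For every $k\geq2$, $\alpha$ is induced by an isomorphism $G/\g_k(G)\to H/\g_k(H)$.
\item $\alpha$ and $\alpha^{-1}$ are induced by homomorphisms $G\to H$ and $H\to G$.
\end{enumerate}
\end{Tcriterion}

\subsection{More on the Isomorphism Problem}
It is asked in \cite[\S2]{BMO} whether the Isomorphism Problem is solvable for an $\M$-group which is alone in its para-equivalence class. The answer is yes.

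\begin{Tfiniteclass}
Let $G$ be an $\M$-group whose para-equivalence class contains only finitely many isomorphism classes. Then there is an algorithm which decides whether a given finitely generated metabelian group is isomorphic to $G$.
\end{Tfiniteclass}

The second step of our method has an application which does not involve residual nilpotence.

\begin{Ttwogen}
The Isomorphism Problem is solvable in the class of two-generator metabelian groups with abelianization $\Z^2$.
\end{Ttwogen}

We do not settle the Isomorphism Problem for arbitrary metabelian groups in this paper.

\subsection{Examples}
Another point left open in \cite[\S2]{BMO} is whether groups with the same lower central quotients must be para-equivalent.

\begin{Texample}
If two $\M$-groups have the same lower central quotients, and their abelianizations have torsion-free rank at most one, then they are para-equivalent. In rank two this fails, and one of the groups may be finitely presented while the other is not.
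\end{Texample}

We also note in \S\ref{sec:examples} that the Decision Theorem does not extend to all finitely presented groups.

\section{The arrangement of the rest of this paper}

In \S\ref{sec:prep} we translate the problem into linear algebra and prove Theorem~\ref{thm:criterion}. The two steps described above occupy \S\ref{sec:orbit} and \S\ref{sec:generic}, which are independent of one another. They are combined in \S\ref{sec:proof}. The examples are in \S\ref{sec:examples}.

\subsection{Definitions and notation}
If $G$ is finitely generated, then $\widehat G=\varprojlim G/\g_k(G)$ has the same lower central quotients as $G$ \cite[Theorem~13.3]{Bousfield}. So an abstract isomorphism of completions induces isomorphisms of all these quotients.

Throughout, $Q=\Z^n\times Q_{\mathrm{tor}}$ is a finitely generated abelian group, written multiplicatively. We put $R=\Z Q$, and write $\epsilon:R\to\Z$ for the augmentation and $I$ for its kernel. The group $\Lambda=\GL_n(\Z)$ acts on $Q$, trivially on the second factor, and has finite index in $\Aut(Q)$. Rings other than group rings of non-abelian groups are commutative and Noetherian. We abbreviate $R_P/P^kR_P$ to $R_P/P^k$.

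\subsection{Known algorithms}
We shall use the following.
\begin{enumerate}
\item[(A1)] Kernels of matrices over $R$, and primary decompositions in finitely presented $R$-modules, are computable \cite{Seidenberg,GTZ,Rutman}.
\item[(A2)] Algebraically closed fields admit effective quantifier elimination. Irreducible components, normalizations and divisors of rational functions are computable.
\item[(A3)] Given non-zero elements $a_1,\dots,a_r$ of a finitely generated field, one can compute the lattice of all $(m_i)\in\Z^r$ with $\prod a_i^{m_i}=1$. This is a centralizer computation in the metabelian group $\Z[a_1^{\pm1},\dots,a_r^{\pm1}]\rtimes\Z^r$; see \cite[Theorem~6.1]{BCR}. One can therefore also test membership in $\langle a_1,\dots,a_r\rangle$.
\item[(A4)] Given a rational representation of $\GL_n$ over $\Q$ and rational vectors $v,v'$, one can decide whether $gv=v'$ for some $g\in\Lambda$, and compute finitely many generators for the stabilizer of $v$ in $\Lambda$ \cite[Algorithms A and B]{GS}.
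\item[(A5)] Let a group with a given finite generating set act computably on a set in which equality is decidable. Applying the generators repeatedly to a point is a process which stops exactly when the orbit is finite. It then yields the orbit, a transversal, and Schreier generators for the stabilizer.
\end{enumerate}

\section{Preparations for the decision theorem}\label{sec:prep}

\subsection{Pairs}
A \emph{pair} over a ring $B$ is a finitely generated $B$-module $E$ with a linear map $\partial:E\to B$. We write $\E=(E,\partial)$. A \emph{morphism} $\E\to\E'$ is a linear map $f:E\to E'$ with $\partial'f=\partial$. A \emph{presentation} of $\E$ consists of an $a\times b$ matrix $J$ with cokernel $E$ and a row $\sigma$ representing $\partial$, so that $\sigma J=0$. Pairs can be extended along ring homomorphisms. In particular, for an automorphism $g$ of $B$ we have the pair $g\E$, presented by $(gJ,g\sigma)$.

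Given presentations of $\E$ and $\E'$, consider the linear map of free modules
\[
M(\E,\E'):(X,Y,z)\longmapsto(XJ-J'Y,\ \sigma'X-z\sigma),
\]
where $X$ and $Y$ are matrices of the appropriate sizes and $z\in B$. The elements of its kernel describe the linear maps $f:E\to E'$ with $\partial'f=z\partial$. We denote its cokernel by $N(\E,\E')$.

\begin{lemma}\label{lem:presentation}
Let $B$ be local. Then $N(\E,\E')\cong N_0\oplus B^i\oplus(E')^j$, where $N_0$ depends only on the isomorphism classes of $\E$ and $\E'$, and $i,j$ depend only on the isomorphism class of $E$ and the size of $J$.
\end{lemma}

\begin{proof}
The module $N(\E,\E')$ is the cokernel of
\[
(E')^a\oplus B\longrightarrow(E')^b\oplus B^a,\qquad(X,z)\longmapsto(XJ,\ \partial'X-z\sigma),
\]
so the presentation of $\E'$ plays no role. After a change of bases, $J$ is the block sum of a minimal presentation of $E$, an $i\times i$ identity matrix and $j$ zero columns. The minimal presentation is unique up to a change of bases, and gives $N_0$. Each diagonal entry of the identity block contributes the cokernel of $v\mapsto(v,\partial'v)$, which is $B$. Each zero column contributes $E'$.
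\end{proof}

\begin{lemma}\label{lem:lift}
Let $\n$ be an ideal of $B$. Suppose that $\E$ and $\E'$ are isomorphic over $B/\n^l$ for every $l$. Then there is a linear map $f:E\to E'$, surjective modulo $\n$, such that $\partial'f=z\partial$ with $z\in1+\n$. If $B$ is local with maximal ideal $\n$, then $\E\cong\E'$.
\end{lemma}

\begin{proof}
Put $M=M(\E,\E')$. An isomorphism over $B/\n^l$ gives a vector $v=(X,Y,1)$ with $Mv\equiv0$ modulo $\n^l$. If $l$ is large, the Artin--Rees lemma gives $Mv=Mw$ with $w\equiv0$ modulo $\n$. Then $v-w$ defines $f$.

In the local case $z^{-1}f$ is a surjective morphism. By symmetry there is also one in the opposite direction. Since surjective endomorphisms of finitely generated modules are injective, both are isomorphisms.
\end{proof}

\subsection{Alexander pairs}
Let $G$ be a finitely generated metabelian group, with an identification $G_{\ab}=Q$. Put $E_G=R\otimes_{\Z G}I(G)$, where $I(G)$ is the augmentation ideal of $\Z G$, and let $\partial:E_G\to R$ be the natural map. We call $\E_G=(E_G,\partial)$ an \emph{Alexander pair}. The Fox calculus computes a presentation of $\E_G$ from one of $G$. Changing the identification by $g\in\Aut(Q)$ replaces $\E_G$ by $g\E_G$.

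We recall the classical facts about this module \cite{Crowell}. There is an exact sequence
\[
0\longrightarrow[G,G]\longrightarrow E_G\xrightarrow{\ \partial\ }I\longrightarrow0,
\]
and $\partial$ induces an isomorphism $E_G/IE_G\cong I/I^2$. The map $x\mapsto1\otimes(x-1)$ identifies $G$ with the set $\{u\in E_G\mid1+\partial u\in Q\}$, equipped with the product $u*v=u+(1+\partial u)v$. Hence morphisms $\E_G\to\E_H$ correspond to homomorphisms $G\to H$ which induce the identity on $Q$.

For pairs $\E,\E'$ over $R$, the elements $z$ for which some linear map $f$ satisfies $\partial'f=z\partial$ form an ideal. Let $e(\E,\E')\geq0$ generate its image under $\epsilon$. By (A1) this integer is computable. Composing and twisting maps, we see that
\begin{equation}\label{eq:e}
e(\E,\E')\,e(\E',\E'')\in e(\E,\E'')\Z,\qquad e(g\E,g\E')=e(\E,\E').
\end{equation}

\begin{lemma}\label{lem:e}
There is a morphism $\E\to\E'$ of Alexander pairs if and only if $e(\E,\E')=1$.
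\end{lemma}

\begin{proof}
Suppose that $\partial'f=z\partial$ with $z\in1+I$. Choose $u\in E'$ with $\partial'u=z-1$. Then $v\mapsto f(v)-\partial(v)u$ is a morphism. The converse is clear.
\end{proof}

This is a module version of the lemma of C.~F.~Miller used in \cite[\S5]{BMO}.

\begin{theorem}\label{thm:criterion}
Let $G$ and $H$ be finitely generated metabelian groups and let $\alpha:G_{\ab}\to H_{\ab}$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is induced by a homomorphism $G\to H$ which induces isomorphisms on all lower central quotients.
\item $\alpha$ is induced by an isomorphism $\widehat G\to\widehat H$.
\item For every $k\geq2$, $\alpha$ is induced by an isomorphism $G/\g_k(G)\to H/\g_k(H)$.
\item $\alpha$ and $\alpha^{-1}$ are induced by homomorphisms $G\to H$ and $H\to G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Assume (3), and use $\alpha$ to identify both abelianizations with $Q$. The Alexander module of $G/\g_k(G)$ is $E_G/I^{k-2}[G,G]$, so $\E_G$ and $\E_H$ are isomorphic over $R/I^l$ for every $l$. Lemmas~\ref{lem:lift} and~\ref{lem:e} give morphisms in both directions, which is (4).

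Assume (4). A homomorphism to a nilpotent group is onto if it is onto modulo the derived group. So $G/\g_k(G)$ and $H/\g_k(H)$ are mapped onto each other. Finitely generated nilpotent groups are Hopfian, and (1) follows.
\end{proof}

For Alexander pairs we write $\E\approx\E'$ if there are morphisms in both directions. This is a decidable equivalence relation, preserved by $\Aut(Q)$. By Theorem~\ref{thm:criterion}, our task is to decide whether $g\E_G\approx\E_H$ for some $g\in\Aut(Q)$.

\begin{definition}
For an Alexander pair $\E$, let $\PP(\E)$ be the finite set of associated primes $P$ of $N(\E,\E)\oplus E\oplus R$ such that $P+I\neq R$.
\end{definition}

By Lemma~\ref{lem:presentation}, whether $P$ belongs to $\PP(\E)$ depends only on the isomorphism class of $\E$ over $R_P$. Clearly $\PP(g\E)=g\PP(\E)$.

\begin{lemma}\label{lem:local}
If $\E\approx\E'$, then $\E$ and $\E'$ are isomorphic over $R_P$ for every prime $P$ with $P+I\neq R$. In particular $\PP(\E)=\PP(\E')$.
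\end{lemma}

\begin{proof}
A morphism of Alexander pairs induces an isomorphism $E/IE\to E'/IE'$. By Nakayama's lemma it is surjective at any maximal ideal containing $P+I$, and so at $P$. As there are surjections both ways, they are isomorphisms.
\end{proof}

\section{The finite orbit theorem}\label{sec:orbit}

\subsection{Perturbing a matrix}
In this subsection $B$ is a complete local ring with maximal ideal $\m$ and residue field $\F_p$. Convergence is $\m$-adic. A finitely generated module $W$ is \emph{$P$-coprimary} if $\Ass W=\{P\}$.

\begin{lemma}\label{lem:cramer}
Let $W$ be $P$-coprimary, and let $\Phi_j\to\Phi$ be a convergent sequence of $B$-linear maps $W^b\to W^a$. Suppose that $(\ker\Phi_j)_P$ and $(\ker\Phi)_P$ have the same length for all $j$. Then for each $u\in\ker\Phi$ there are $s\in B\setminus P$ and $u_j\in\ker\Phi_j$ with $u_j\to su$.
\end{lemma}

\begin{proof}
Choose $t_1,\dots,t_d\in\m$ so that $t_1,\dots,t_d$ (if $p\in P$) or $p,t_1,\dots,t_d$ (if $p\notin P$) is a system of parameters of $B/P$. Then $B/\Ann W$ is finite over the power series ring $B_0=\Z_p[[t_1,\dots,t_d]]$. The contraction $P_0$ of $P$ is $(p)$ in the first case and $0$ in the second. Let $K$ be the localization of $B_0$ at $P_0$; it is a discrete valuation ring or a field. We have $W_P=W\otimes_{B_0}K$, and lengths over $K$ are a fixed multiple of lengths over $B_P$. So all the modules $\coker\Phi_j\otimes K$ have the same finite length $\ell$ as $\coker\Phi\otimes K$.

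Write $W^b$ as a quotient of a free $B_0$-module, and choose a presentation matrix $\rho$ for $W^a$ over $B_0$. The maximal ideals of $B_0$ and $B$ define the same topology on $W$. So we can lift our maps to matrices $\tilde\Phi_j\to\tilde\Phi$ over $B_0$. Put $\Psi_j=(\tilde\Phi_j\mid\rho)$ and $\Psi=(\tilde\Phi\mid\rho)$. These have the same cokernels as $\Phi_j$ and $\Phi$, and their kernels map onto $\ker\Phi_j$ and $\ker\Phi$.

All the matrices $\Psi_j$ and $\Psi$ have the same rank $r$. Put $\pi=1$ if $P_0=0$, and $\pi=p^\ell$ if $P_0=(p)$. For each of the matrices, the $r\times r$ minors generate the ideal $\pi K$. As $B_0$ is factorial, they are all divisible by $\pi$ in $B_0$. Choose an $r\times r$ minor $\delta$ of $\Psi$ with $s=\delta/\pi\notin P_0$.

For each column $i$ not occurring in $\delta$, Cramer's rule gives a vector $\kappa_i(\Psi)\in\ker\Psi$. It is supported on column $i$ and the columns of $\delta$, its $i$th entry is $\delta$, and its other entries are $r\times r$ minors up to sign. The same formula gives $\kappa_i(\Psi_j)\in\ker\Psi_j$, because $\Psi_j$ has rank $r$. Let $w=(w_i)\in\ker\Psi$ map to $u$. Since the columns of $\delta$ are independent, $\delta w=\sum_iw_i\kappa_i(\Psi)$. The vectors $\pi^{-1}\sum_iw_i\kappa_i(\Psi_j)$ have entries in $B_0$ and lie in $\ker\Psi_j$. They converge to $sw$, since division by $\pi$ is continuous. Take $u_j$ to be their images.
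\end{proof}

\begin{theorem}\label{thm:perturb}
Let $M_j\to M$ be a convergent sequence of maps $F_0\to F$ between finitely generated free $B$-modules. Suppose that $\coker M$ embeds in $W=W_1\oplus\dots\oplus W_r$, where $W_i$ is $P_i$-coprimary. Suppose also that
\[
\Hom(\coker M_j,W_i)_{P_i}\quad\text{and}\quad\Hom(\coker M,W_i)_{P_i}
\]
have the same length for all $i$ and $j$. Then, for all large $j$, every element of $\ker M$ is congruent modulo $\m F_0$ to an element of $\ker M_j$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cramer} to the maps $\Hom(F,W_i)\to\Hom(F_0,W_i)$ induced by $M_j$ and $M$, and to the given map $F\to W_i$. Elements outside $P_i$ act injectively on $W_i$. So, on summing over $i$, we obtain maps $u_j,u:F\to W$ with
\[
\ker u=MF_0,\qquad u_jM_j=0,\qquad u_j\to u.
\]
By the Artin--Rees lemma there is a constant $c$ such that, for all $h\geq0$,
\[
MF_0\cap\m^{h+c}F\subseteq M(\m^hF_0),\qquad u^{-1}(\m^{h+c}W)\subseteq MF_0+\m^hF.
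\]
Take $j$ so large that $M_j-M$ has image in $\m^{c+1}F$ and $u_j-u$ has image in $\m^{c+1}W$.

Let $y\in M_jF_0\cap\m^{h+c}F$. Then $u(y)=(u-u_j)(y)\in\m^{h+2c+1}W$, so $y\in Mw+\m^{h+c+1}F$ for some $w$. As $Mw\in\m^{h+c}F$, we may take $w\in\m^hF_0$. Then
\[
y-M_jw\in M_jF_0\cap\m^{h+c+1}F.
\]
Repeating this step and using completeness, we find that $y\in M_j(\m^hF_0)$.

If $v\in\ker M$, then $M_jv\in\m^{c+1}F$. By the case $h=1$, there is $w\in\m F_0$ with $M_j(v-w)=0$.
\end{proof}

\subsection{Orbits of Alexander pairs}

\begin{theorem}[The Finite Orbit Theorem]\label{thm:orbit}
For every Alexander pair $\E$ there is an integer $k$ with the following property. Let $\Delta$ be a finitely generated subgroup of $\Lambda$ such that
\begin{equation}\label{eq:generic}
N(\delta\E,\E)\otimes R_P/P^k\ \cong\ N(\E,\E)\otimes R_P/P^k
\end{equation}
for all $\delta\in\Delta$ and $P\in\PP(\E)$. Then the pairs $\delta\E$, for $\delta\in\Delta$, lie in finitely many $\approx$-classes.
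\end{theorem}

\begin{proof}
Put $N=N(\E,\E)$. By primary decomposition we can choose $k$ so that $N$ embeds in $\bigoplus_{P\in\Ass N}N(P)$, where $N(P)$ is the image of $N$ in $N\otimes R_P/P^k$. For a prime number $p$, let
\[
\Delta_p=\{\delta\in\Delta\mid p\text{ divides neither }e(\delta\E,\E)\text{ nor }e(\E,\delta\E)\}.
\]
By \eqref{eq:e} this is a subgroup. We claim that it has finite index.

Let $\m_p=pR+I$, and let $B$ be the completion of $R$ at $\m_p$. Then $N\otimes B$ embeds in the sum of the modules $N(P)\otimes B$ with $P\subseteq\m_p$, and these primes belong to $\PP(\E)$. Each $N(P)\otimes B$ embeds in a finite sum of coprimary quotients $W_i$. These are killed by $P^k$, and by flatness their associated primes $P_i$ lie over $P$. So $(W_i)_{P_i}$ is a module over $R_P/P^k$. By \eqref{eq:generic}, the length of $\Hom(N(\delta\E,\E)\otimes B,W_i)_{P_i}$ is therefore the same for all $\delta\in\Delta$.

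Let $\delta_j\in\Delta$ be any sequence with $\delta_j\equiv1$ modulo $p^j$. For $q\in Q$, the element $\delta_j(q)q^{-1}$ is a $p^j$th power, so $\delta_j(q)\equiv q$ modulo $\m_p^{j+1}$. Hence $M(\delta_j\E,\E)\to M(\E,\E)$ over $B$. The kernel of $M(\E,\E)$ contains the vector $(1,1,1)$ which describes the identity morphism. By Theorem~\ref{thm:perturb}, for large $j$ the kernel of $M(\delta_j\E,\E)$ over $B$ contains a vector whose last coordinate $z$ is a unit. Kernels commute with flat extension, so the kernel over $R$ contains a vector with $z\notin\m_p$. Thus $p\nmid e(\delta_j\E,\E)$.

As the sequence was arbitrary, there is a $j$ such that $p\nmid e(\delta\E,\E)$ for all $\delta\in\Delta$ with $\delta\equiv1$ modulo $p^j$. Since $e(\E,\delta\E)=e(\delta^{-1}\E,\E)$, all these elements lie in $\Delta_p$. This proves the claim.

In particular $\Delta_2$ is finitely generated. For each of its generators $\delta$, the integers $e(\delta\E,\E)$ and $e(\E,\delta\E)$ are odd, hence non-zero. So $\Delta_2\leq\Delta_p$ for all but finitely many $p$, and $\bigcap_p\Delta_p$ has finite index in $\Delta$. By Lemma~\ref{lem:e}, every $\delta$ in this intersection satisfies $\delta\E\approx\E$.
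\end{proof}

\section{The problem at the generic points}\label{sec:generic}

\subsection{Jets}
Let $P$ be a prime ideal of $R$, and let $p\geq0$ be the characteristic of $R/P$. Let $\Omega$ be an uncountable algebraically closed field of characteristic $p$, and $k_0$ the algebraic closure of its prime field. Put $T=\Hom(Q,\Omega^\times)$, and regard elements of $R$ as functions on $T$. The zero set of $P$ in $T$ has finitely many irreducible components. They are defined over $k_0$ and have the same dimension.

A point of a component $V$ is \emph{generic} over some given data if it lies in no proper closed subset of $V$ defined over $k_0$ and those data. When no data are mentioned, we mean generic over $k_0$. The kernel of a generic point $x:R\to\Omega$ is $P$. A first-order property holds at the points generic over its parameters if and only if it holds on a dense open subset of $V$. This is again a first-order condition on the parameters.

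If $p=0$, put $O=\Omega$ and $[a]=a$. If $p>0$, let $O$ be the ring of Witt vectors of $\Omega$ and $[a]$ the Teichm\"uller lift of $a$. Let $\n$ be the maximal ideal of $O[Q]$ generated by $p$ and $I$, and put $B_l=O[Q]/\n^l$. For $x\in T$, let $\mu_x$ be the $O$-algebra automorphism of $O[Q]$ with $\mu_x(q)=[x(q)]q$. Let $\tau_x:R\to O[Q]$ be the natural map followed by $\mu_x$. It is flat, and $\tau_x^{-1}(\n)$ is the kernel of $x$.

\begin{definition}
A \emph{marked pair} is a triple $\D=(\E,P,V)$, where $\E$ is any pair over $R$, $P$ is a prime, and $V$ is a component of its zero set. The \emph{$l$-jet} $\D_l(x)$ at $x\in T$ consists of the pair over $B_l$ obtained from $\E$ along $\tau_x$, together with the ideal $\tau_x(P)B_l$. Two jets are \emph{isomorphic} if the pairs are isomorphic and the ideals are equal.

We write $\D\equiv_l\D'$ if $P=P'$, $V=V'$, and $\D_l(x)\cong\D'_l(x)$ for generic $x\in V$.
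\end{definition}

The group $\Lambda$ acts on $T$ by $(gx)(q)=x(g^{-1}q)$, and so on marked pairs. It also acts $O$-linearly on $B_l$, and so on jets. Since $\tau_{gx}\,g=g\,\tau_x$, we have
\begin{equation}\label{eq:twist}
(g\D)_l(gx)=g\cdot\D_l(x).
\end{equation}

The point of passing to jets is that the action on $B_l$ factors through an algebraic group $L$. If $p=0$, the exponential series identifies $B_l$ with a truncated symmetric algebra of $Q\otimes\Omega$, and we take $L=\GL_n(\Omega)$. If $p>0$, then $B_l=O\otimes R/(pR+I)^l$, and we take $L$ to be the image of $\Lambda$ in the automorphism group of the finite ring $R/(pR+I)^l$.

In both cases the elements of $B_l$ are described by finitely many coordinates in $\Omega$ (Witt coordinates when $p>0$), and the ring operations are polynomial. An isomorphism of pairs is described by finitely many matrices. So the condition $m\cdot\D_l(x)\cong\D'_l(y)$ is an explicit first-order condition on $(x,y,m)\in T\times T\times L$. By (A2), the sets defined below from this condition are constructible over $k_0$ and can be computed.

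\begin{lemma}\label{lem:jets}
Let $\D=(\E,P,V)$ and $\D'=(\E',P,V)$.
\begin{enumerate}
\item If $\E$ and $\E'$ are isomorphic over $R_P$, then $\D\equiv_l\D'$ for every $l$.
\item If $\D\equiv_l\D'$, then $\E$ and $\E'$ become isomorphic over an Artinian local ring $C$ which is faithfully flat over $R_P/P^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For generic $x$, the map $\tau_x$ extends to a flat local homomorphism $R_P\to B=O[Q]_\n$. This gives (1).

The fibre $B/PB$ is a localization of the tensor product of $\Omega$ with the fraction field of $R/P$, taken over the prime field. It is regular because prime fields are perfect. Lift a regular system of parameters of $B/PB$ to $B$, and let $C_0$ be the quotient of $B$ by these lifts. Then $C_0$ is flat over $R_P$ \cite[Corollary to Theorem~22.5]{Matsumura}, and its maximal ideal is $PC_0$. So $C=C_0/P^lC_0$ is faithfully flat over $R_P/P^l$ and is a quotient of $B_l$. This gives (2).
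\end{proof}

We shall combine (2) with the following descent theorem \cite[Proposition~2.5.8]{EGA}: finitely generated modules over $R_P/P^l$ which become isomorphic over such a ring $C$ are already isomorphic.

\subsection{A key lemma}
Fix $\D=(\E,P,V)$, and write $x\sim_ly$ if $\D_l(x)\cong\D_l(y)$. Put
\[
T_l=\{t\in T\mid tV=V,\text{ and }x\sim_ltx\text{ for }x\in V\text{ generic over }t\}.
\]
This is a constructible subgroup of $T$, and hence a closed one.

\begin{lemma}\label{lem:key}
For every sufficiently large $l$ there is a dense open subset $U\subseteq V$, defined over $k_0$, such that for $x,y\in U$
\[
x\sim_ly\quad\Longleftrightarrow\quad y/x\in T_l.
\]
\end{lemma}

\begin{proof}
The closed subgroups $T_l$ decrease with $l$, so they are eventually equal to a fixed subgroup $T_\infty$. We use the fact that, as $\Omega$ is uncountable, a countable family of constructible sets with empty intersection has a finite subfamily with empty intersection.

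Let $x,y\in V$ be generic, with $t=y/x\in T_l$. Choose $t'$ in the identity component of $T_l$, generic over $(x,y)$. Then $x$ is generic over $t'$, so $x\sim_lt'x$. Also $t'/t$ is a point of a component of $T_l$ which is generic over $(x,y)$. So $y$ is generic over $t'/t$, and $y\sim_l(t'/t)y=t'x$. Hence $x\sim_ly$. By the fact just recalled, for each $l$ the implication from right to left holds on some dense open set.

Now let $x,y\in V$ be generic with $x\sim_ly$ for all $l$, and put $t=y/x$. Extend $\E$ and $P$ to $O[Q]$, and compare them with their twists by $\mu_t$. Modulo each power of the maximal ideal $\mu_x^{-1}(\n)$, the two pairs are isomorphic and the two ideals are equal. By Lemma~\ref{lem:lift} and Krull's intersection theorem, the same is true over the local ring at this ideal. It is therefore true after inverting a single element outside the ideal.

Consequently there is an open neighbourhood of $x$ in $T$ on which $z\sim_ltz$ for all $l$, and on which $P$ vanishes at $z$ exactly when it vanishes at $tz$. So $tV$ is a component of the zero set of $P$. It contains the generic point $y$ of $V$, so $tV=V$. Thus $t\in T_\infty$.

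By the same fact as before, there are $l_0$ and a dense open set on which $x\sim_{l_0}y$ implies $y/x\in T_\infty$. The implication from left to right then holds on this set for all $l\geq l_0$.
\end{proof}

We call $l$ \emph{admissible} for $\D$ if such a set $U$ exists. For given $l$ and $U$ the equivalence can be tested, so the admissible integers can be enumerated, each with a set $U$.

\subsection{An orbit problem}

\begin{lemma}\label{lem:GS}
Consider finite lists of objects of the following kinds, with their natural actions of $\Lambda$:
\begin{enumerate}
\item cosets of subgroups of $Q$;
\item closed subvarieties of $\GL_n(\overline\Q)$, with $\Lambda$ acting by left multiplication;
\item subsets of a given finite quotient of $\Lambda$, with the same action.
\end{enumerate}
One can decide whether some $g\in\Lambda$ carries one given list to another, and find such a $g$ if it exists. One can also compute finitely many generators for the stabilizer of a list.
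\end{lemma}

\begin{proof}
A subvariety is determined by the space of polynomials of degree at most $d$ in the matrix entries which vanish on it, when $d$ is large. This space is defined over a number field. By restriction of scalars it becomes a rational subspace in a rational representation of $\GL_n$, and $\Lambda$ preserves a lattice in this representation. A coset in $Q$ has an image in $Q\otimes\Q$ which spans an affine subspace, and this gives a rational subspace of $(Q\otimes\Q)\oplus\Q$.

A rational subspace corresponds to a primitive integral vector in an exterior power, unique up to sign. So (A4) solves the problem for lists of such subspaces. The stabilizer of these subspaces has a finite orbit on the original list. Indeed, a subgroup of $Q$ has finite index in its isolator, and there are only finitely many objects of the third kind. We finish with (A5).
\end{proof}

\subsection{The generic algorithm}

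\begin{theorem}\label{thm:generic}
Let $\D^1,\dots,\D^s$ and $\D'^1,\dots,\D'^s$ be marked pairs, and let $l$ be admissible for all of them. One can compute finitely many generators for a subgroup $\Delta\leq\Lambda$, and a finite and possibly empty list $g_1,\dots,g_r\in\Lambda$, such that
\begin{enumerate}
\item $\delta\D^i\equiv_l\D^i$ for all $\delta\in\Delta$ and all $i$;
\item every $g\in\Lambda$ with $g\D^i\equiv_l\D'^i$ for all $i$ lies in $g_1\Delta\cup\dots\cup g_r\Delta$.
\end{enumerate}
The group $\Delta$ depends only on $l$ and $\D^1,\dots,\D^s$.
\end{theorem}

\begin{proof}
We write the proof for $s=1$ and drop the superscripts. For general $s$ one concatenates the lists to which Lemma~\ref{lem:GS} is applied, and lets the homomorphisms $c,\psi,\theta$ below take values in a product with one factor for each $i$. We may assume that $R/P$ and $R/P'$ have the same characteristic. Call $g$ a \emph{solution} if $g\D\equiv_l\D'$. By \eqref{eq:twist}, this means that
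\begin{equation}\label{eq:solution}
gV=V'\quad\text{and}\quad g\cdot\D_l(x)\cong\D'_l(gx)\ \text{ for generic }x\in V.
\end{equation}

Define subgroups $Q_1\leq Q_2\leq Q_3$ of $Q$ as follows. The group $Q_1$ consists of the elements equal to $1$ on $V$, $Q_2$ of those constant on $V$, and $Q_3$ of those equal to $1$ on $T_l$. They are computable by (A3), applied to a generic point of $V$, to the quotient of two independent generic points of $V$, and to generic points of the components of $T_l$. Note that $T/T_l=\Hom(Q_3,\Omega^\times)$. Define $T'_l$ and $Q'_1,Q'_2,Q'_3$ in the same way from $\D'$. A solution carries $T_l$ to $T'_l$ and $Q_i$ to $Q'_i$.

\smallskip
\emph{Step 1: finitely many possibilities modulo constants.}
Let $q'\in Q'_3$. We compute a finite set of cosets of $Q_2$ which contains $g^{-1}(q')Q_2$ for every solution $g$.

Let $U'\subseteq V'$ be given by admissibility. For $x\in V$ and $m\in L$, put $\phi(x,m)=y(q')$ whenever there is a point $y\in U'$ with $m\cdot\D_l(x)\cong\D'_l(y)$. Any two such points differ by an element of $T'_l$, so $\phi$ is a well-defined partial function. Its graph is constructible. So we can divide its domain into finitely many constructible pieces, on each of which $\phi$, or a $p$-power of $\phi$ if $p>0$, is a quotient of two polynomials with non-vanishing denominator. Use generators of $Q$ and their inverses as affine coordinates on $T$, and let $d$ bound the degrees in $x$ of all these polynomials.

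If $g$ is a solution and $x$ is generic, \eqref{eq:solution} gives $\phi(x,g)=x(q)$, where $q=g^{-1}(q')$. Therefore some positive power of $q$, as a rational function on $V$, is a quotient of two polynomials of degree at most $d$. Let $\overline V$ be the projective closure of $V$, and let $D_1,\dots,D_h$ be the prime divisors at infinity on its normalization. Then
\[
|\operatorname{ord}_{D_i}(q)|\leq d\cdot\deg\overline V\qquad(i=1,\dots,h).
\]
Elements of $Q$ are units on $V$. So the computable homomorphism $(\operatorname{ord}_{D_i})_i:Q\to\Z^h$ has kernel $Q_2$. This gives the required finite set.

If $q'\in Q'_2$, more is true. The element $g^{-1}(q')$ has the same constant value on $V$ as $q'$ has on $V'$. This determines it modulo $Q_1$, and by (A3) we can find its coset or show that there is no solution.

\smallskip
\emph{Step 2: reduction to translations.}
Form the list $\mathbf a'$ consisting of $Q'_1,Q'_2,Q'_3$, the cosets modulo $Q'_2$ of a set of generators of $Q'_3$, and the cosets modulo $Q'_1$ of a set of generators of $Q'_2$. By Step~1 we can compute finitely many lists $\mathbf a$, each beginning with $Q_1,Q_2,Q_3$, such that every solution carries one of them to $\mathbf a'$.

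For each $\mathbf a$, use Lemma~\ref{lem:GS} to find $g_0\in\Lambda$ with $g_0\mathbf a=\mathbf a'$, and discard $\mathbf a$ if there is none. Replace $\D'$ by $g_0^{-1}\D'$. Now $T'_l=T_l$, and it remains to find the solutions in the stabilizer of $\mathbf a$. This stabilizer is the group $\Lambda_1$ of elements of $\Lambda$ which preserve $Q_1,Q_2,Q_3$ and act trivially on $Q_3/Q_2$ and $Q_2/Q_1$.

For $\lambda\in\Lambda_1$, define $c(\lambda)\in\Hom(Q_3,k_0^\times)\leq T/T_l$ by letting $c(\lambda)(q)$ be the constant value of $\lambda^{-1}(q)q^{-1}$ on $V$. Since $\Lambda_1$ preserves the values of elements of $Q_2$, the map $c$ is a homomorphism. By its definition,
\begin{equation}\label{eq:c}
\lambda x\equiv c(\lambda)\,x\pmod{T_l}\qquad\text{for all }x\in V.
\end{equation}

\smallskip
\emph{Step 3: an algebraic condition.}
Let $S'$ be the set of all $(tT_l,m)\in T/T_l\times L$ such that
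\[
tV=V'\quad\text{and}\quad m\cdot\D_l(x)\cong\D'_l(tx)\ \text{ for }x\in V\text{ generic over }(t,m).
\]
As $T_l=T'_l$, the choice of the representative $t$ does not matter. Define $S$ in the same way with $\D$ in place of $\D'$. Then $S$ is a constructible subgroup, hence closed, and $S'$ is empty or a left coset of $S$. By the definition of $T_l$, the first coordinate of an element of $S$ or $S'$ is determined by the second. So $S$ is the graph of a homomorphism $\psi:Y\to T/T_l$, where $Y$ is a closed subgroup of $L$. If $S'$ is not empty, it is the graph of a map $\psi':Y'\to T/T_l$, where $Y'$ is a left coset of $Y$ and
\[
\psi'(m'm)=\psi'(m')\psi(m)\qquad(m'\in Y',\ m\in Y).
\]
All of this can be computed.

We claim that $\lambda\in\Lambda_1$ is a solution if and only if $(c(\lambda),\lambda)\in S'$. Choose a lift $t$ of $c(\lambda)$ defined over $k_0$. As $V'$ is invariant under $T_l$, \eqref{eq:c} shows that $\lambda V=V'$ if and only if $tV=V'$. Suppose that these equalities hold, and let $x\in V$ be generic. Then $\lambda x$ and $tx$ are generic points of $V'$ which differ by an element of $T'_l$. By admissibility, $\D'_l(\lambda x)\cong\D'_l(tx)$. The claim now follows from \eqref{eq:solution}.

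Let $\Lambda_2$ be the group of elements of $\Lambda_1$ whose image in $L$ lies in $Y$. It is the stabilizer of the list $(\mathbf a,Y)$. By Lemma~\ref{lem:GS} we can compute generators $\nu_1,\dots,\nu_b$ for $\Lambda_2$. We can also find $\lambda_0\in\Lambda_1$ with $\lambda_0Y=Y'$, or show that there is none, in which case there is no solution in $\Lambda_1$.

\smallskip
\emph{Step 4: an abelian condition.}
Put $\theta=\psi/c:\Lambda_2\to\Hom(Q_3,k_0^\times)$ and $\Delta=\ker\theta$. The claim of Step~3, applied with $\D'=\D$, shows that $\Delta$ satisfies (1). The same claim shows that the solutions in $\Lambda_1$ are the elements $\lambda_0\nu$ with $\nu\in\Lambda_2$ and
\[
\theta(\nu)=c(\lambda_0)/\psi'(\lambda_0).
\]
They form a coset of $\Delta$ or the empty set. By (A3), applied to the right-hand side and the elements $\theta(\nu_i)$, we can decide which, and find a representative. Multiplying the representatives by the corresponding elements $g_0$ gives the list $g_1,\dots,g_r$.

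Finally we need generators for $\Delta$. The group $\Lambda_3=\Lambda_2\cap\ker c\cap\ker\psi$ is the stabilizer of a list: append to $(\mathbf a,Y)$ the variety $\ker\psi$ and the cosets modulo $Q_1$ of generators of $Q_3$. So we can compute generators for it. We have $\Lambda_3\leq\Delta$, and $\Lambda_2/\Lambda_3$ is abelian. Hence $\Delta$ is generated by $\Lambda_3$ and the products $\nu_1^{m_1}\cdots\nu_b^{m_b}$, where $(m_i)$ runs through a basis of the lattice of relations among the $\theta(\nu_i)$.
\end{proof}

\section{The proof of the decision theorem and some consequences}\label{sec:proof}

\begin{theorem}[The Decision Theorem]\label{thm:decision}
There is an algorithm which, given finitely generated metabelian groups $G$ and $H$, decides whether $\widehat G\cong\widehat H$, or equivalently whether $H$ is para-$G$. In particular, para-equivalence of $\M$-groups is decidable.

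Moreover, the image of $\Aut(\widehat G)$ in $\Aut(G_{\ab})$ is finitely generated, and generators for it can be computed.
\end{theorem}

\begin{proof}
If the abelianizations are not isomorphic, the answer is no. Otherwise identify both with $Q$, and compute $\E=\E_G$ and $\E'=\E_H$. By Theorem~\ref{thm:criterion} we must decide whether $g\E\approx\E'$ for some $g\in\Aut(Q)$. Running through the finitely many cosets of $\Lambda$, and twisting $\E'$ accordingly, we may restrict attention to $g\in\Lambda$.

Compute $\PP(\E)=\{P_1,\dots,P_s\}$ and $\PP(\E')$. Choose a component $V_i$ of the zero set of $P_i$, and put $\D^i=(\E,P_i,V_i)$. There are finitely many ways to order $\PP(\E')$ and to choose a component for each of its members. Each gives a list of marked pairs $\D'^i=(\E',P'_i,V'_i)$. If $g\E\approx\E'$, then by Lemmas~\ref{lem:local} and~\ref{lem:jets}(1), one of these lists satisfies $g\D^i\equiv_l\D'^i$ for all $i$ and $l$.

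Enumerate the integers $l$ which are admissible for all the marked pairs involved. By Lemma~\ref{lem:key}, every large integer eventually appears. For each such $l$, Theorem~\ref{thm:generic} gives generators for a group $\Delta$, and finitely many cosets $g_j\Delta$ which together contain every $g\in\Lambda$ with $g\E\approx\E'$. Start the process (A5) for the action of $\Delta$ on the $\approx$-class of $\E$. Run these processes in parallel for the various $l$.

We claim that one of them stops. Let $k$ be as in Theorem~\ref{thm:orbit}, and let $l\geq k$ be admissible. Let $\delta\in\Delta$ and $P\in\PP(\E)$. By Lemma~\ref{lem:jets}(2), the pairs $\delta\E$ and $\E$ become isomorphic over an Artinian local ring $C$ which is faithfully flat over $R_P/P^l$. Their presentations have the same size, so Lemma~\ref{lem:presentation} gives
\[
N(\delta\E,\E)\otimes C\cong N(\E,\E)\otimes C.
\]
By descent these modules are isomorphic over $R_P/P^l$, and hence \eqref{eq:generic} holds. So the orbit is finite by Theorem~\ref{thm:orbit}, as claimed.

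When the process stops for some $l$, we have representatives $\delta_1\E,\dots,\delta_h\E$ for the orbit. The answer is yes if and only if $g_j\delta_i\E\approx\E'$ for some $i$ and $j$. Each of these finitely many conditions is decidable by Lemma~\ref{lem:e}.

For the last assertion take $H=G$. By Theorem~\ref{thm:criterion}, the image in question is $\Gamma=\{g\in\Aut(Q)\mid g\E\approx\E\}$. The algorithm covers $\Gamma$ by finitely many cosets of a group $\Delta$, and (A5) gives generators for $\Gamma\cap\Delta$. It also finds an element of $\Gamma$ in each of those cosets which meets $\Gamma$. Together these elements generate $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:finiteclass}
Let $G$ be an $\M$-group whose para-equivalence class contains only finitely many isomorphism classes. Then there is an algorithm which decides whether a given finitely generated metabelian group is isomorphic to $G$.
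\end{theorem}

\begin{proof}
Fix presentations of representatives $G=G_1,\dots,G_r$ of the isomorphism classes. Given $H$, decide whether it is residually nilpotent \cite[Corollary~9.2]{BCR} and whether it is para-$G$. If either test fails, then $H\not\cong G$. Otherwise $H$ is isomorphic to exactly one $G_i$. As the word problem is solvable, we can find this $i$ by searching for a pair of mutually inverse homomorphisms.
\end{proof}

\begin{theorem}\label{thm:twogen}
The Isomorphism Problem is solvable in the class of two-generator metabelian groups with abelianization $\Z^2$.
\end{theorem}

\begin{proof}
Let $F$ be free metabelian of rank two, and $Q=F_{\ab}$. Then $[F,F]$ is a free $R$-module of rank one. So a group $G$ in the class has the form $F/\aa[F,F]$, where $\aa$ is the annihilator of $[G,G]$. Every automorphism of $Q$ lifts to $F$. Hence two such groups, with annihilators $\aa$ and $\aa'$, are isomorphic if and only if $g\aa=\aa'$ for some $g\in\Lambda=\GL_2(\Z)$. The annihilators can be computed from the Alexander pairs.

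Compute the associated primes $P_i$ of $R/\aa$, and an integer $k$ such that $\aa$ is the intersection of the contractions to $R$ of the ideals $(\aa+P_i^k)R_{P_i}$. Mark the pairs $(R/\aa,0)$ and $(R/\aa',0)$ at their associated primes, as in the proof of Theorem~\ref{thm:decision}. Apply Theorem~\ref{thm:generic} with an admissible $l\geq k$. We obtain finitely many cosets $g_j\Delta$ which contain every $g$ with $g\aa=\aa'$.

Let $\delta\in\Delta$. By Lemma~\ref{lem:jets}(2) and faithful flatness, $\delta\aa$ and $\aa$ have the same image in each ring $R_{P_i}/P_i^l$. So $\delta\aa\subseteq\aa$. Since $\Delta$ is a group, it stabilizes $\aa$. It therefore suffices to test whether $g_j\aa=\aa'$ for some $j$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Groups with the same lower central quotients}

\begin{theorem}\label{thm:example}
If two $\M$-groups have the same lower central quotients, and their abelianizations have torsion-free rank at most one, then they are para-equivalent. In rank two this fails, and one of the groups may be finitely presented while the other is not.
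\end{theorem}

\begin{proof}
In rank at most one there are only finitely many isomorphisms between the abelianizations. One of them is induced by an isomorphism of the $k$th lower central quotients for infinitely many $k$, and hence for all $k$. So Theorem~\ref{thm:criterion} applies.

For rank two, let
\[
G=(\Z[1/2]\rtimes\Z)\times\Z,\qquad H=(\Z[1/14]\rtimes\Z)\times\Z,
\]
where the generator of the first copy of $\Z$ acts as multiplication by $4$ in $G$ and by $4/7$ in $H$. Both groups are finitely generated. For $k\geq1$ we have $\g_{k+1}(G)=3^k\Z[1/2]$ and $\g_{k+1}(H)=3^k\Z[1/14]$, so both are $\M$-groups.

The quotients by these subgroups have the form $\Z/3^k\rtimes\Z^2$. In each case $\Z^2$ acts through a surjection onto the cyclic group of units congruent to $1$ modulo $3$. This is because $4$ and $4/7$ are congruent to $1$ modulo $3$ but not modulo $9$. Any two surjections from $\Z^2$ onto a finite cyclic group differ by an automorphism of $\Z^2$. So $G$ and $H$ have the same lower central quotients.

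If they were para-equivalent, $H$ would embed in $G$, and so $[H,H]\cong\Z[1/14]$ would embed in $[G,G]\cong\Z[1/2]$. This is impossible. The group $G=BS(1,4)\times\Z$ is finitely presented. The group $H$ is not, by the theorem of Bieri and Strebel \cite{BS}, because $\Z[1/14]$ is finitely generated neither over $\Z[4/7]$ nor over $\Z[7/4]$.
\end{proof}

So in rank at most one the Decision Theorem also decides whether two $\M$-groups have the same lower central quotients. We do not know whether this weaker relation is decidable in higher rank.

\subsection{Beyond metabelian groups}
Let $G$ be finitely presented, let $w\in G$, and let $H$ be the quotient of $G$ by the normal closure of $w$. Finitely generated nilpotent groups are Hopfian and residually finite. So $\widehat G\cong\widehat H$ if and only if $w$ dies in every finite nilpotent quotient of $G$. This condition is a quasi-identity for finite nilpotent groups, and every quasi-identity arises in this way.

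For a class of groups closed under finite direct products, an algorithm for quasi-identities decides the whole universal theory. Kharlampovich \cite{Kharlampovich} proved that the universal theory of finite nilpotent groups is undecidable. Hence no algorithm decides isomorphism of pro-nilpotent completions for all finitely presented groups.

\end{document}
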